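\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\bff}{\mathbf{F}}

\begin{document}

\title{The quasicentral modulus of tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how Voiculescu's quasicentral modulus $k_p^-$ can be
bounded from below on tensor products. If $\tau$ and $\sigma$ are
arbitrary tuples of Hilbert space operators and $1\leq p,q<\infty$,
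we prove that
$$k_{p+q}^-(\tau\otimes I,I\otimes\sigma)^{p+q}\geq
c\;k_p^-(\tau)^p\,k_q^-(\sigma)^q,$$
where $c>0$ depends only on $p$, $q$ and the lengths of the tuples.
This answers a question of Voiculescu affirmatively. The exponent
$p+q$ is optimal. The result extends to all Lorentz ideals given by a
doubling growth function, and shows that tensor products preserve
absolute continuity. We also answer negatively, for every
$1<p\leq\infty$, Voiculescu's question whether $(k_p^-)^p$ is
additive on direct sums.
\end{abstract}
\maketitle

\section*{introduction}

Let $\tau=(T_1,\dots,T_l)$ be a tuple of bounded operators on a
separable Hilbert space $\cl H$ and let $\cl J$ be a normed ideal.
The {\it quasicentral modulus} $k_{\cl J}(\tau)$ of Voiculescu
\cite{v1} is the least limiting value of $\max_j|[T_j,A]|_{\cl J}$ as
$A$ increases to $I$ through positive operators of finite rank. For
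the Lorentz ideal $\cl C_p^-$, $1\leq p\leq\infty$, whose norm is
$|X|_p^-=\sum_i i^{-1+1/p}s_i(X)$, it is denoted by $k_p^-(\tau)$.

A commuting Hermitian tuple can be diagonalized modulo $\cl C_p^-$
exactly when $k_p^-(\tau)=0$. If it has $n$ components, then
$k_n^-(\tau)^n$ is proportional to the Lebesgue integral of its
multiplicity function \cite{v1}. David and Voiculescu \cite{dv}
proved that $k_p^->0$, where $p>1$, for the coordinate multiplications
on $L^2(\mu)$, if $\mu$ is a compactly supported probability measure
with $\mu(B(x,r))\leq Cr^p$. Formulas for fractal spectra were
obtained by Voiculescu \cite{v4}, Ikeda and Izumi \cite{ii} and
Glickfield \cite{gl}. These results suggest that $(k_p^-)^p$ is a
noncommutative $p$-dimensional measure.

For Hausdorff measures, the product of a set of positive
$p$-dimensional measure and a set of positive $q$-dimensional measure
has positive $(p+q)$-dimensional measure; see Marstrand \cite{ma}.
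Given a second tuple $\sigma=(S_1,\dots,S_m)$ on a Hilbert space
$\cl K$, put
$$\tau\times\sigma=(T_1\otimes I,\dots,T_l\otimes I,\,
I\otimes S_1,\dots,I\otimes S_m).$$
The corresponding question for operators is due to Voiculescu (see the
open problems in \cite{v3}):
\begin{center}
{\it Do $k_p^-(\tau)>0$ and $k_q^-(\sigma)>0$ imply
$k_{p+q}^-(\tau\times\sigma)>0$?}
\end{center}
For coordinate multiplications the answer is positive by \cite{dv}
when both measures satisfy the growth condition above, since their
product then satisfies it with exponent $p+q$. The ampliation formula
$k_p^-(\tau\otimes I_n)=n^{1/p}k_p^-(\tau)$ of \cite{v4} can be read
as the case $q=0$. We know of no earlier result which reaches the
exponent $p+q$ for arbitrary tuples. We prove the following.

\begin{theorem*}
Let $1\leq p,q<\infty$. There is $c>0$, depending only on $p$ and $q$,
such that for every $l$-tuple $\tau$ and every $m$-tuple $\sigma$ of
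bounded operators
$$k_{p+q}^-(\tau\times\sigma)\geq\frac{c}{l+m}\;
k_p^-(\tau)^{\frac p{p+q}}\;k_q^-(\sigma)^{\frac q{p+q}}.$$
\end{theorem*}

\noindent Here $0\cdot\infty=0$. No commutativity is assumed. There
can be no reverse inequality, because $\tau\times\sigma$ may have
positive modulus while the moduli of both factors vanish
\cite[Section 9]{v3}.

Our starting point is a method of Anoussis, Felouzis and Todorov
\cite{aft}, which builds on work of K\"onig \cite{ko}. To estimate the
singular numbers of a tensor product, they cut both factors into
geometrically graded blocks, group the products of blocks along
antidiagonals, and use orthogonality to replace sums of norms by
maxima. They applied this to elementary operators and to ideals which
are stable under tensor products. The dual form of Voiculescu's
question requires more than stability: we must produce operators in an
ideal which is {\it smaller} than the ideals attached to the two
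factors. A single tensor product cannot do this. We obtain these
operators as sums of tensor products, one for each scale.

Section \ref{prel} collects the facts on Lorentz ideals that we need.

In Section \ref{sing} we adapt the block method of \cite{aft} to such
sums of tensor products.

In Section \ref{scale} we show that a positive modulus yields, at
every scale, a decomposition of a fixed trace class operator into a
part with small singular numbers and a sum of commutators. This
replaces the growth condition on the spectral measure which is used in
the commutative case.

In Section \ref{prod} we prove the product theorem, for all Lorentz
ideals given by a doubling growth function. We deduce that tensor
products preserve absolute continuity.

In Section \ref{trees} we examine shifts on trees. They show that the
ideal in the product theorem is optimal. They also settle a second
problem: Voiculescu \cite[Remark 6.1]{v4} asked whether
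\begin{equation}\label{add}
k_p^-(\tau_1\oplus\tau_2)^p=k_p^-(\tau_1)^p+k_p^-(\tau_2)^p
\end{equation}
for $1<p\leq\infty$, the case $p=\infty$ being read as a maximum. We
show that it fails for each such $p$, and that for $d$ summands the
modulus can have the order $d$ rather than $d^{1/p}$.

\section{lorentz ideals and the quasicentral modulus}\label{prel}

All Hilbert spaces are complex and separable. We write $\bff(\cl H)$
for the finite rank operators on $\cl H$, $\bff_h(\cl H)$ for the
self-adjoint ones and $\bff_1^+(\cl H)$ for the positive contractions
among them. The operator $\xi\mapsto\langle\xi,f\rangle e$ is denoted
by $ef^*$, and $\re X=(X+X^*)/2$. For a compact operator $X$ with
singular numbers $s_1(X)\geq s_2(X)\geq\dots$ we set
$$\|X\|_{(n)}=\sum_{i=1}^n s_i(X),\qquad
\Lambda_X(s)=|\{i: s_i(X)>s\}|.$$
Each $\|\cdot\|_{(n)}$ is a norm, and their supremum is the trace norm
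$\|\cdot\|_1$; see \cite{gk}.

By a {\it gauge} we mean a non-zero, concave, non-decreasing function
$\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$. It defines the
symmetric norm
\begin{equation}\label{norm}
|X|_\varphi=\sum_{i=1}^\infty(\varphi(i)-\varphi(i-1))s_i(X)
=\int_0^\infty\varphi(\Lambda_X(s))\,ds
\end{equation}
on $\bff(\cl H)$. Note that
$\varphi(1)\|X\|\leq|X|_\varphi\leq\varphi(\rank X)\|X\|$.

For a tuple $\tau=(T_1,\dots,T_l)$ put
$$\partial_\varphi(\tau,A)=\max_j|[T_j,A]|_\varphi,\qquad
k_\varphi(\tau)=\inf\,\liminf_{i\to\infty}\partial_\varphi(\tau,A_i),$$
where the infimum is over all sequences $(A_i)$ in $\bff_1^+(\cl H)$
which converge weakly to $I$. It is known that one obtains the same
number by requiring $A_i\uparrow I$; see \cite{v1} and
\cite[Section 2]{v4}.

Let $\varphi_p(t)=t^{1/p}$ for $1\leq p<\infty$ and
$\varphi_\infty(t)=\log(1+t)$. Comparing the weights in (\ref{norm})
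with $i^{-1+1/p}$ gives
\begin{equation}\label{equiv}
k_{\varphi_p}\leq k_p^-\leq p\,k_{\varphi_p}\quad(p<\infty),\qquad
k_{\varphi_\infty}\leq k_\infty^-\leq 2k_{\varphi_\infty}.
\end{equation}

\begin{definition}
Let $D\geq1$. A {\rm growth function of order $D$} is a convex function
$V:[0,\infty)\to[0,\infty)$ such that $V(0)=0$, $V(t)>0$ for $t>0$, and
$$V(\lambda t)\leq\lambda^DV(t),\qquad \lambda\geq1,\ t>0.$$
\end{definition}

Examples are $t^p$ and $t^p\log(1+t)$, where $1\leq p<\infty$. If $V$
is a growth function, then $V(t)/t$ is non-decreasing and the inverse
function $V^{-1}$ is a gauge. The pointwise product $VW$ of two growth
functions is again a growth function.

The next two lemmas are standard.

\begin{lemma}\label{dual}
Let $\varphi$ be a gauge, $Y$ a compact operator and $C\geq0$. Then
$|\Tr(YX)|\leq C|X|_\varphi$ for all $X\in\bff(\cl H)$ if and only if
$\|Y\|_{(n)}\leq C\varphi(n)$ for all $n$.
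\end{lemma}
\begin{proof}
For sufficiency, use
$$|\Tr(YX)|\leq\sum_is_i(Y)s_i(X)
=\sum_n\|Y\|_{(n)}(s_n(X)-s_{n+1}(X))$$
and $|X|_\varphi=\sum_n\varphi(n)(s_n(X)-s_{n+1}(X))$. For necessity,
take a Schmidt expansion $Y=\sum_is_i(Y)e_if_i^*$ and test on
$X=\sum_{i\leq n}f_ie_i^*$.
\end{proof}

For $g\in C_c^\infty(\bb R)$ write
$g(t)=\int\hat g(\xi)e^{it\xi}d\xi$ and
$\|g\|_\wedge=\int|\xi\hat g(\xi)|\,d\xi$. For $\lambda>0$ the
functions $g$ and $t\mapsto\lambda g(t/\lambda)$ have the same value
of $\|\cdot\|_\wedge$.

\begin{lemma}\label{comm}
If $g\in C_c^\infty(\bb R)$, $A\in\bff_h(\cl H)$ and $T$ is bounded,
then $|[T,g(A)]|_\varphi\leq\|g\|_\wedge|[T,A]|_\varphi$ for every
gauge $\varphi$.
\end{lemma}
\begin{proof}
The identity
$[T,e^{i\xi A}]=i\int_0^\xi e^{iuA}[T,A]e^{i(\xi-u)A}\,du$ gives
$|[T,e^{i\xi A}]|_\varphi\leq|\xi|\,|[T,A]|_\varphi$. Integrate against
$|\hat g(\xi)|$.
\end{proof}

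\section{singular numbers of sums of tensor products}\label{sing}

In this section $V$ and $W$ are growth functions of order $D$, and
$\chi=(VW)^{-1}$ is the inverse function of their product.

\begin{definition}
Let $r>0$. A compact operator $X$ is {\rm of type $(V,r)$} if
$$\|X\|_{(n)}\leq\min\left\{1,\frac{V^{-1}(n)}r\right\},
\qquad n\in\bb N.$$
\end{definition}

An operator of type $(V,r)$ has trace norm at most one, and is of type
$(V,r')$ for every $r'\leq r$. The proof of the next proposition
follows the block method of \cite[Section 4]{aft}.

\begin{proposition}\label{block}
Let $X$ be of type $(V,r)$ and $Y$ of type $(W,r)$. If $n\in\bb N$ and
$r=2^u\chi(n)$ with $u\geq0$, then
$$\|X\otimes Y\|_{(n)}\leq(4u+6+4^D)\,2^{-u(1+1/D)}.$$
\end{proposition}
\begin{proof}
Put $R=\chi(n)$, $v(t)=t/V(t)$ and $w(t)=t/W(t)$. The functions $v$
and $w$ are non-increasing and $v(R)w(R)=R^2/n$. Since $V$ and $W$
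have order $D$, for every real $x$ we have
\begin{equation}\label{vw}
v(2^{-x}R)\leq2^{(D-1)x_+}v(R),\qquad
w(2^{-x}R)\leq2^{(D-1)x_+}w(R),
\end{equation}
where $x_+=\max\{x,0\}$.

Partition $\bb N$ into the sets
$$I_0=\{i:i>V(r/2)\},\qquad
I_a=\{i:V(2^{-a-1}r)<i\leq V(2^{-a}r)\},\quad a\geq1.$$
Let $X_a$ be the part of a Schmidt expansion of $X$ indexed by $I_a$.
The definition of type gives $\|X_a\|_1\leq2^{-a}$ for all $a\geq0$.
For $i\in I_a$ it also gives
$$s_i(X)\leq\frac{V^{-1}(i)}{ri}=\frac{v(V^{-1}(i))}r
\leq\frac{v(2^{-a-1}r)}r.$$
Decompose $Y=\sum_bY_b$ in the same way, using $W$. By (\ref{vw}),
\begin{equation}\label{ab}
\|X_a\otimes Y_b\|_1\leq2^{-a-b},\qquad
\|X_a\otimes Y_b\|\leq\frac{2^{-2u}}n\,2^{(D-1)(x_++y_+)},
\end{equation}
where $x=a+1-u$ and $y=b+1-u$.

Let $L=\lceil u+u/D\rceil$ and write $X\otimes Y=E+F$, where
$E=\sum_{a+b<L}X_a\otimes Y_b$. The antidiagonal $a+b=j$ contains
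$j+1$ blocks. Since $L\leq2u+1$,
$$\|F\|_1\leq\sum_{j\geq L}(j+1)2^{-j}=(2L+4)2^{-L}
\leq(4u+6)2^{-u(1+1/D)}.$$
If $a+b<L$, then
$$x_++y_+=\max\{0,x,y,x+y\}\leq L+1-u\leq2+u/D.$$
The blocks have mutually orthogonal initial spaces and mutually
orthogonal ranges, so $\|E\|$ is the largest norm of a block occurring
in $E$. By (\ref{ab}),
$$n\|E\|\leq2^{-2u}\,2^{(D-1)(2+u/D)}=4^{D-1}2^{-u(1+1/D)}.$$
Finally, $\|X\otimes Y\|_{(n)}\leq n\|E\|+\|F\|_1$.
\end{proof}

The factor $4u+6$ comes from counting the blocks on an antidiagonal.
The same count is responsible for the failure of tensor stability for
the sequences $(n^{-\lambda})$ in \cite[Section 2]{aft}. Here it is
harmless, because the exponent $1+1/D$ is greater than one. This gives
the main estimate of the section.

\begin{theorem}\label{sum}
There is a constant $C_D$, depending only on $D$, with the following
property. If $k$ ranges over a finite set of integers, $X_k$ is of
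type $(V,2^k)$ and $Y_k$ is of type $(W,2^k)$, then
$$\Big\|\sum_k2^kX_k\otimes Y_k\Big\|_{(n)}\leq C_D\,\chi(n),
\qquad n\in\bb N.$$
\end{theorem}
\begin{proof}
Let $R=\chi(n)$. Since $\|X_k\otimes Y_k\|_1\leq1$, the terms with
$2^k<R$ contribute at most $2R$. For the other terms write $2^k=2^uR$.
By Proposition \ref{block}, such a term contributes at most
$R(4u+6+4^D)2^{-u/D}$. Each interval $[j,j+1)$, $j\geq0$, contains at
most one of these values of $u$. We may therefore take
$C_D=2+\sum_{j\geq0}(4j+10+4^D)2^{-j/D}$.
\end{proof}

\section{decompositions at a prescribed scale}\label{scale}

Throughout this section $\tau=(T_1,\dots,T_l)$ is a tuple of bounded
operators on $\cl H$. We begin with a quantitative variant of
Voiculescu's dual criterion for the positivity of the modulus
\cite{v2}. What we need from it is control of the trace norm of $\rho$.

\begin{lemma}\label{sep}
There is an absolute constant $C_0\geq2$ with the following property.
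If $\varphi$ is a gauge and $\kappa$ is a real number with
$0<\kappa\leq k_\varphi(\tau)$, then there exists
$\rho\in\bff_h(\cl H)$ such that $\Tr\rho=1$, $\|\rho\|_1\leq2$ and
$$|\Tr(\rho A)|\leq C_0\kappa^{-1}\partial_\varphi(\tau,A),
\qquad A\in\bff_h(\cl H).$$
\end{lemma}
\begin{proof}
Fix $g\in C_c^\infty(\bb R)$ with $0\leq g\leq1$, $g(0)=0$ and $g=1$ on
$[\frac12,\frac32]$, and put $\varepsilon=\kappa/(2\|g\|_\wedge)$.
Consider the convex sets
$$\cl U=\{A\in\bff_h(\cl H):\partial_\varphi(\tau,A)\leq\varepsilon\},
\qquad\cl B=\{X=X^*:\|X\|\leq\tfrac12\}.$$
Let $\overline{\cl U}$ be the closure of $\cl U$ in the weak operator
topology. As $\cl B$ is compact in this topology,
$\overline{\cl U}+\cl B$ is closed.

We claim that $I\notin\overline{\cl U}+\cl B$. Otherwise
$\overline{\cl U}$ contains an operator $X$ with spectrum in
$[\frac12,\frac32]$. By convexity, $X$ is the strong limit of a net
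$(A_\alpha)$ in $\cl U$. Bounded continuous functions are strongly
continuous on the self-adjoint operators \cite[Theorem 4.3.2]{mu}, so
$g(A_\alpha)\to g(X)=I$ strongly. Moreover
$g(A_\alpha)\in\bff_1^+(\cl H)$, and
$\partial_\varphi(\tau,g(A_\alpha))\leq\kappa/2$ by Lemma \ref{comm}.
The strong topology is metrizable on bounded sets, so we obtain
$k_\varphi(\tau)\leq\kappa/2$, a contradiction.

By the Hahn--Banach theorem there is $\rho\in\bff_h(\cl H)$ with
$$\Tr\rho>\sup_{A\in\cl U}\Tr(\rho A)+\tfrac12\|\rho\|_1.$$
Since $\cl U=-\cl U$, the supremum is non-negative. We may thus
normalize so that $\Tr\rho=1$. Then $\|\rho\|_1\leq2$ and
$|\Tr(\rho A)|\leq1$ on $\cl U$. The lemma follows by homogeneity, with
$C_0=\max\{2,2\|g\|_\wedge\}$.
\end{proof}

\begin{definition}
A self-adjoint trace class operator $\rho$ is {\rm admissible for
$(\tau,\varphi)$} if $\|\rho\|_1\leq1$ and
$|\Tr(\rho A)|\leq\partial_\varphi(\tau,A)$ for every
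$A\in\bff_h(\cl H)$.
\end{definition}

The proof of the following theorem uses a smooth spectral truncation.
It is modelled on the truncation arguments familiar from the theory of
Sobolev inequalities; see for instance \cite{bcls}.

\begin{theorem}\label{dec}
There is an absolute constant $C_1\geq1$ with the following property.
Let $V$ be a growth function, $\varphi=V^{-1}$, and let $\rho$ be
admissible for $(\tau,\varphi)$. For every $r>0$ there exist trace
class operators $\mu=\mu^*$ and $Z_1,\dots,Z_l$ such that
$$\rho=\mu+\re\sum_{j=1}^l[Z_j,T_j]$$
and the operators $\mu/C_1$ and $Z_j/(C_1r)$ are of type $(V,r)$. If
$r\leq\varphi(1)$, one may take $\mu=\rho$ and $Z_j=0$.
\end{theorem}
\begin{proof}
The last assertion is immediate from $\|\rho\|_1\leq1$. For general
$r$ consider the gauge $\theta=\min\{1,\varphi/r\}$. Fix a real
function $h\in C_c^\infty(\bb R)$ with $|h|\leq2$ and $h(t)=t$ on
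$[-1,1]$, and let $C_1=2+2\|h\|_\wedge$. We first show that
\begin{equation}\label{one}
|\Tr(\rho A)|\leq C_1\big(|A|_\theta+r\,\partial_\theta(\tau,A)\big),
\qquad A\in\bff_h(\cl H).
\end{equation}

Let $A\neq0$ and $\lambda=|A|_\theta$. Then $\Lambda_A(\lambda)<V(r)$.
Indeed, $\Lambda_A$ is a non-increasing, right continuous step
function. If $\Lambda_A(\lambda)\geq V(r)$, then
$\theta(\Lambda_A(s))=1$ on an interval $[0,\lambda+\eta)$ with
$\eta>0$, and (\ref{norm}) gives $|A|_\theta>\lambda$.

Set $A'=A-\lambda h(A/\lambda)$. Then $A'\in\bff_h(\cl H)$,
$\|A-A'\|\leq2\lambda$ and $\rank A'\leq\Lambda_A(\lambda)<V(r)$. Hence
each $[T_j,A']$ has rank at most $2V(r)$. For $t\leq2V(r)$ concavity
gives $\varphi(t)\leq2r$, and so $\varphi(t)\leq2r\theta(t)$. By
(\ref{norm}) and Lemma \ref{comm},
$$\partial_\varphi(\tau,A')\leq2r\,\partial_\theta(\tau,A')
\leq2r(1+\|h\|_\wedge)\,\partial_\theta(\tau,A).$$
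Since $\rho$ is admissible,
$|\Tr(\rho A)|\leq2\lambda+\partial_\varphi(\tau,A')$. This proves
(\ref{one}).

Regard $\bff(\cl H)^{l+1}$ as a real vector space with the norm
$$C_1\big(|X_0|_\theta+r\max_{1\leq j\leq l}|X_j|_\theta\big).$$
By (\ref{one}), the functional
$(A,[T_1,A],\dots,[T_l,A])\mapsto\Tr(\rho A)$, $A\in\bff_h(\cl H)$, has
norm at most one. Extend it to the whole space with the same bound.
Since $|X|_\theta\leq\|X\|$, the extension is continuous for the
operator norm. It therefore has the form
$$\re\Tr(\mu X_0)+\sum_{j=1}^l\re\Tr(Z_jX_j)$$
with $\mu$ and $Z_j$ of trace class. By Lemma \ref{dual},
$\|\mu\|_{(n)}\leq C_1\theta(n)$ and
$\|Z_j\|_{(n)}\leq C_1r\theta(n)$ for all $n$. Replacing $\mu$ by
$\re\mu$ preserves the first bound and does not change
$\re\Tr(\mu A)$ for self-adjoint $A$. As
$\Tr(Z_j[T_j,A])=\Tr([Z_j,T_j]A)$, we conclude that
$$\Tr(\rho A)=\Tr\Big(\Big(\mu+\re\sum_j[Z_j,T_j]\Big)A\Big)$$
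for all $A\in\bff_h(\cl H)$. This is the required identity.
\end{proof}

\section{the product theorem}\label{prod}

In this section $\tau=(T_1,\dots,T_l)$ acts on $\cl H$,
$\sigma=(S_1,\dots,S_m)$ acts on $\cl K$, and $V$, $W$ are growth
functions of order $D$. We write
$$\varphi=V^{-1},\qquad\psi=W^{-1},\qquad\chi=(VW)^{-1}.$$

\begin{proposition}\label{tens}
Let $\rho$ be admissible for $(\tau,\varphi)$ and $\rho'$ admissible
for $(\sigma,\psi)$. Then
$$|\Tr((\rho\otimes\rho')A)|\leq3C_1^2C_D\,(l+m)\,
\partial_\chi(\tau\times\sigma,A),\qquad
A\in\bff_h(\cl H\otimes\cl K).$$
\end{proposition}
\begin{proof}
Choose an integer $k_0$ with $2^{k_0}\leq\min\{\varphi(1),\psi(1)\}$.
For $k\geq k_0$ apply Theorem \ref{dec} with $r=2^k$ to both tuples:
$$\rho=\mu_k+\re\sum_{j=1}^l[Z_{k,j},T_j],\qquad
\rho'=\nu_k+\re\sum_{j=1}^m[Z'_{k,j},S_j].$$
We take $\mu_{k_0}=\rho$ and $\nu_{k_0}=\rho'$, with vanishing
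commutator terms. For $K>k_0$,
$$\rho\otimes\rho'-\mu_K\otimes\nu_K=\sum_{k=k_0}^{K-1}
\big((\mu_k-\mu_{k+1})\otimes\nu_k
+\mu_{k+1}\otimes(\nu_k-\nu_{k+1})\big).$$
Put
$$\Theta_j=\sum_{k=k_0}^{K-1}(Z_{k+1,j}-Z_{k,j})\otimes\nu_k,\qquad
\Theta'_j=\sum_{k=k_0}^{K-1}\mu_{k+1}\otimes(Z'_{k+1,j}-Z'_{k,j}).$$
Because all $\mu_k$ and $\nu_k$ are self-adjoint, the preceding
identity becomes
\begin{equation}\label{tel}
\rho\otimes\rho'=\mu_K\otimes\nu_K
+\re\sum_{j=1}^l[\Theta_j,T_j\otimes I]
+\re\sum_{j=1}^m[\Theta'_j,I\otimes S_j].
\end{equation}

We have
$$\|Z_{k+1,j}-Z_{k,j}\|_{(n)}\leq3C_1\min\{2^k,\varphi(n)\}.$$
Thus $(Z_{k+1,j}-Z_{k,j})/(3C_12^k)$ is of type $(V,2^k)$, while
$\nu_k/C_1$ is of type $(W,2^k)$. In the same way $\mu_{k+1}/C_1$ is
of type $(V,2^k)$ and $(Z'_{k+1,j}-Z'_{k,j})/(3C_12^k)$ is of type
$(W,2^k)$. Theorem \ref{sum} yields
$$\|\Theta_j\|_{(n)},\ \|\Theta'_j\|_{(n)}\leq3C_1^2C_D\,\chi(n),
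\qquad n\in\bb N.$$
Multiply (\ref{tel}) by $A$, take traces and move the commutators onto
$A$. By Lemma \ref{dual},
$$|\Tr((\rho\otimes\rho')A)|\leq\|\mu_K\otimes\nu_K\|\,\|A\|_1
+3C_1^2C_D(l+m)\,\partial_\chi(\tau\times\sigma,A).$$
Since $\|\mu_K\otimes\nu_K\|\leq C_1^2\varphi(1)\psi(1)4^{-K}$, it
remains to let $K\to\infty$.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
There is $c_D>0$, depending only on $D$, with the following property.
Let $a,b$ be positive real numbers with $k_\varphi(\tau)\geq a$ and
$k_\psi(\sigma)\geq b$, and let $U(t)=V(at)W(bt)$. Then
$$k_{U^{-1}}(\tau\times\sigma)\geq\frac{c_D}{l+m}.$$
In particular,
$$k_\chi(\tau\times\sigma)\geq\frac{c_D}{l+m}
\min\{k_\varphi(\tau),k_\psi(\sigma)\}.$$
\end{theorem}
\begin{proof}
The function $t\mapsto V(at)$ is a growth function of order $D$ with
inverse $\varphi/a$, and $k_{\varphi/a}(\tau)=k_\varphi(\tau)/a$. The
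same applies to $W$. So for the first assertion we may assume that
$a=b=1$, and then $U^{-1}=\chi$.

Dividing the operators given by Lemma \ref{sep} by $C_0$, we obtain
$\rho$ and $\rho'$, admissible for $(\tau,\varphi)$ and
$(\sigma,\psi)$, with $\Tr\rho=\Tr\rho'=1/C_0$. If
$A_i\in\bff_1^+(\cl H\otimes\cl K)$ and $A_i\to I$ weakly, then
$\Tr((\rho\otimes\rho')A_i)\to C_0^{-2}$. Proposition \ref{tens} gives
the first assertion with $c_D=(3C_0^2C_1^2C_D)^{-1}$. For the second,
take $a=b$ and note that $U^{-1}=\chi/a$.
\end{proof}

\begin{corollary}\label{pq}
Let $1\leq p,q<\infty$. There is $c>0$, depending only on $p$ and $q$,
such that
$$k_{p+q}^-(\tau\times\sigma)\geq\frac c{l+m}\;
k_p^-(\tau)^{\frac p{p+q}}\;k_q^-(\sigma)^{\frac q{p+q}}.$$
In particular, $k_p^-(\tau)>0$ and $k_q^-(\sigma)>0$ imply
$k_{p+q}^-(\tau\times\sigma)>0$.
\end{corollary}
\begin{proof}
We may assume that both moduli on the right are positive. Apply
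Theorem \ref{main} to $V(t)=t^p$ and $W(t)=t^q$, with
$D=\max\{p,q\}$. Here
$U^{-1}=(a^pb^q)^{-1/(p+q)}\varphi_{p+q}$, so
$$k_{\varphi_{p+q}}(\tau\times\sigma)\geq
\frac{c_D}{l+m}\,(a^pb^q)^{1/(p+q)}.$$
Let $a\uparrow k_{\varphi_p}(\tau)$ and
$b\uparrow k_{\varphi_q}(\sigma)$, and use (\ref{equiv}).
\end{proof}

A commuting Hermitian tuple is said to be {\it diagonalizable modulo}
$\cl C_p^-$ if it differs by operators in $\cl C_p^-$ from a tuple
which is diagonal in some orthonormal basis. By
\cite[Corollary 2.6]{v1} this is equivalent to $k_p^-=0$. We obtain the
following statement, in which no regularity of the spectral measures
is required.

\begin{corollary}
Let $1\leq p,q<\infty$ and let $\tau$ and $\sigma$ be commuting
Hermitian tuples. If $\tau\times\sigma$ is diagonalizable modulo
$\cl C_{p+q}^-$, then $\tau$ is diagonalizable modulo $\cl C_p^-$ or
$\sigma$ is diagonalizable modulo $\cl C_q^-$.
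\end{corollary}

Call $\tau$ {\it $\varphi$-absolutely continuous} if its restriction to
every non-zero reducing subspace has positive modulus $k_\varphi$. This
means that the singular subspace of $\tau$, in the sense of
\cite[Section 6]{v3}, is zero. Our last result in this section shows
that this property also passes to products.

\begin{theorem}\label{ac}
If $\tau$ is $\varphi$-absolutely continuous and $\sigma$ is
$\psi$-absolutely continuous, then $\tau\times\sigma$ is
$\chi$-absolutely continuous.
\end{theorem}
\begin{proof}
Let $z$ be a bounded self-adjoint operator which commutes with $\tau$
and satisfies $\Tr(\rho z)=0$ for all $\rho$ admissible for
$(\tau,\varphi)$. We claim that $z=0$. If not, let $t\neq0$ belong to
the spectrum of $z$, and let $P$ be the spectral projection of $z$ for
the open interval with centre $t$ and radius $|t|/4$. Then $P\neq0$ and
$P$ reduces $\tau$. Apply Lemma \ref{sep} on $P\cl H$ and extend the
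resulting operator $\rho$ by zero. Since $\Tr(\rho A)=\Tr(\rho PAP)$
and $[T_j,PAP]=P[T_j,A]P$, a positive multiple of $\rho$ is admissible
for $(\tau,\varphi)$. But $|\Tr(\rho z)-t|\leq|t|/2$, a contradiction.
The same claim holds for $\sigma$ and $\psi$.

Now let $E$ be a projection which reduces $\tau\times\sigma$, and
suppose that the restriction to its range has $k_\chi=0$. There are
$A_i=EA_iE\in\bff_1^+(\cl H\otimes\cl K)$ with $A_i\to E$ weakly and
$\partial_\chi(\tau\times\sigma,A_i)\to0$. By Proposition \ref{tens},
$\Tr((\rho\otimes\rho')E)=0$ for all admissible $\rho$ and $\rho'$.

Fix an admissible $\rho'$ and define a bounded operator $z$ on $\cl H$
by $\Tr(xz)=\Tr((x\otimes\rho')E)$ for all trace class $x$. It is
self-adjoint, and it commutes with $T_j$ because $E$ commutes with
$T_j\otimes I$. By the claim, $z=0$. Next fix any self-adjoint trace
class operator $x$ on $\cl H$, and define $z'$ on $\cl K$ by
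$\Tr(yz')=\Tr((x\otimes y)E)$. Then $z'$ is self-adjoint and commutes
with $\sigma$, and we have just shown that $\Tr(\rho'z')=0$ for every
admissible $\rho'$. Hence $z'=0$. Thus $\Tr((x\otimes y)E)=0$ for all
trace class $x$ and $y$, and so $E=0$.
\end{proof}

The condition $V(\lambda t)\leq\lambda^DV(t)$ entered the proofs above
only through Section \ref{sing}. We do not know whether it can be
omitted.

\section{shifts on trees and direct sums}\label{trees}

We now consider shifts on spherically symmetric trees. Operators of
this kind were used in connection with the Macaev ideal in \cite{v2}
and \cite{ok}.

\begin{notation}
Let $B\in\bb N$ and let $N_0=1,N_1,N_2,\dots$ be integers such that
$b_k=N_k/N_{k-1}\in\{1,\dots,B\}$ for all $k\geq1$. Let $\cl T$ be the
set of words $x=x_1\cdots x_k$, $k\geq0$, with $1\leq x_i\leq b_i$.
There are $N_k$ words of length $|x|=k$. On $\ell^2(\cl T)$ define
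$S_j\delta_x=\delta_{xj}$ if $xj\in\cl T$, and $S_j\delta_x=0$
otherwise. We call $(S_1,\dots,S_B)$ the {\rm shift tuple} of $(N_k)$,
and set
$$M_K=N_0+\dots+N_K,\qquad H(n)=\min\{K:N_1+\dots+N_K\geq n\}.$$
\end{notation}

\begin{lemma}\label{tree}
Let $\varphi$ be a gauge.
\begin{enumerate}
\item If $\tau$ is a shift tuple, then
$k_\varphi(\tau)\leq\liminf_{K\to\infty}\varphi(M_{2K})/K$.
\item Let $\tau_1,\dots,\tau_d$ be shift tuples of length $B$, with
corresponding functions $H_1,\dots,H_d$. If
$\sum_{i=1}^dH_i(n)\leq C\varphi(n)$ for all $n$, then
$$k_\varphi(\tau_1\oplus\dots\oplus\tau_d)\geq\frac d{BC}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $A_K$ be the diagonal operator whose entry at $x$ is
$\min\{1,(2-|x|/K)_+\}$. Then $A_K\uparrow I$, and
\begin{equation}\label{ak}
\rank A_K\leq M_{2K},\qquad\rank[S_j,A_K]\leq M_{2K},\qquad
\|[S_j,A_K]\|\leq1/K.
\end{equation}
The assertion follows.

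(2) Let $A$ be a positive finite rank contraction on the direct sum,
and write $S_j$ for the $j$th component of $\bigoplus_i\tau_i$. Consider
first one of the trees, and put
$f(x)=\langle A\delta_x,\delta_x\rangle$ for its words $x$. If $xj$ is
a word, then
$\langle[S_j,A]\delta_x,\delta_{xj}\rangle=f(x)-f(xj)$. Let
$$Y_j=\sum_{k=1}^K\frac1{N_k}\sum_{|x|=k-1,\ xj\in\cl T}
\delta_x\delta_{xj}^*.$$
The $k$th term of this sum contributes to
$\sum_j\Tr(Y_j[S_j,A])$ the mean of $f$ over the words of length $k-1$
minus its mean over the words of length $k$. Therefore
\begin{equation}\label{flow}
\sum_{j=1}^B\Tr(Y_j[S_j,A])=f(\emptyset)-\frac1{N_K}\sum_{|x|=K}f(x).
\end{equation}
The last term tends to zero as $K\to\infty$, because $f$ is summable.
The non-zero singular numbers of $Y_j$ form a subsequence of the
non-increasing sequence in which $1/N_k$ is repeated $N_k$ times,
$k\geq1$. Hence $\|Y_j\|_{(n)}\leq H(n)$.

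Now add the identities (\ref{flow}) over the $d$ trees. The sum of the
$d$ operators $Y_j$ has norm $\|\cdot\|_{(n)}$ at most $C\varphi(n)$.
Using Lemma \ref{dual} and letting $K\to\infty$, we find that the sum
of the diagonal entries of $A$ at the $d$ empty words is at most
$BC\,\partial_\varphi(\bigoplus_i\tau_i,A)$. This sum tends to $d$ when
$A\to I$ weakly.
\end{proof}

We first show that the gauge $\chi$ in Theorem \ref{main} is optimal.

\begin{proposition}\label{sharp}
Let $V$ and $W$ be growth functions, and let $\varphi$, $\psi$, $\chi$
be as in Section \ref{prod}. There are tuples $\tau$ and $\sigma$ for
which $k_\varphi(\tau)$, $k_\psi(\sigma)$ and
$k_\chi(\tau\times\sigma)$ are finite and positive, while
$k_\theta(\tau\times\sigma)=0$ for every gauge $\theta$ with
$\theta(t)/\chi(t)\to0$ as $t\to\infty$. In particular, $p+q$ cannot be
replaced by a larger exponent in Corollary \ref{pq}.
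\end{proposition}
\begin{proof}
For $k\geq1$ let $N_k$ be the largest power of $2$ not exceeding
$V(k)/(kV(1))$. Then $N_1=1$, and the ratios $N_k/N_{k-1}$ are integers
bounded by $2^D$, where $D$ is the order of $V$. Let $\tau$ be the
shift tuple of $(N_k)$. Since $V(t)/t$ is non-decreasing,
$$2^{-D}V(K)\leq V(K/2)\leq\sum_{k=1}^K\frac{V(k)}k\leq V(K).$$
Hence $M_{2K}=O(V(K))$ and $H(n)=O(\varphi(n))$. By Lemma \ref{tree},
$0<k_\varphi(\tau)<\infty$. Construct $\sigma$ from $W$ in the same
way. By Theorem \ref{main}, $k_\chi(\tau\times\sigma)>0$.

Let $A_K$ and $A'_K$ be the operators in (\ref{ak}) for $\tau$ and
$\sigma$. The commutators of $A_K\otimes A'_K$ with the components of
$\tau\times\sigma$ have norm at most $1/K$ and rank $O(V(K)W(K))$. By
concavity there is a constant $C$ such that, for every gauge $\theta$,
$$k_\theta(\tau\times\sigma)\leq
C\liminf_{K\to\infty}\frac{\theta(V(K)W(K))}K.$$
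Since $\chi(V(K)W(K))=K$, the remaining assertions follow.
\end{proof}

We end with the question on direct sums. The modulus is always
subadditive (see \cite[Proposition 2.1]{v4}), so the order of growth in
$d$ in the next theorem is the largest possible. The examples are
trees which are thin at disjoint sets of scales.

\begin{theorem}\label{ds}
Let $1<p\leq\infty$. There exist $B\in\bb N$ and $c>0$, depending only
on $p$, such that for every $d\in\bb N$ there are $B$-tuples
$\tau_1,\dots,\tau_d$ with $0<k_p^-(\tau_i)<\infty$ and
$$k_p^-(\tau_1\oplus\dots\oplus\tau_d)\geq
c\,d\,\max_{1\leq i\leq d}k_p^-(\tau_i).$$
Consequently, the identity {\rm(\ref{add})} is false for every
$1<p\leq\infty$.
\end{theorem}
\begin{proof}
Let $\varepsilon=e^{-L(1-1/p)}$, where $L>0$ is so large that
$\varepsilon\leq1/d$. For $i=1,\dots,d$ and $t>0$ put
$$G_i=\{2L(i+jd):j\in\bb Z\},\qquad
v_i(t)=t\exp\big(-(L-\operatorname{dist}(\log t,G_i))_+\big).$$
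The derivative of $\log v_i$ with respect to $\log t$ lies in $[0,2]$
wherever it exists, and distinct sets $G_i$ are at distance at least
$2L$. Hence:
\begin{itemize}
\item[(a)] $v_i$ is non-decreasing and $2$-Lipschitz,
$e^{-L}t\leq v_i(t)\leq t$, and $v_i(2t)\leq4v_i(t)$;
\item[(b)] for each $i$ there are arbitrarily large $t$ with
$v_i(t)=e^{-L}t$;
\item[(c)] for each $t$ we have $v_i(t)=t$ for all $i$, with at most
one exception.
\end{itemize}
We shall construct shift tuples $\tau_i$ such that
\begin{equation}\label{goal}
k_{\varphi_p}(\tau_i)\leq4\varepsilon,\qquad
\sum_{i=1}^dH_i(n)\leq\frac{16}\varepsilon\,\varphi_p(n)
\quad(n\in\bb N).
\end{equation}

Suppose that $p<\infty$. For the $i$th tree and $k\geq1$, let $N_k$ be
the largest power of $2$ not exceeding $\max\{1,v_i(k)\}^{p-1}$. By (a)
we may take $B=4^{\lceil p\rceil}$. If $t$ is large and as in (b), and
$K=\lfloor t/2\rfloor$, then
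$$M_{2K}\leq(t+1)v_i(t)^{p-1}\leq2(\varepsilon t)^p.$$
Lemma \ref{tree}(1) gives the first inequality in (\ref{goal}). For
$t\geq1$ we have
$$N_1+\dots+N_{2\lceil t\rceil}\geq\tfrac12\,t\,v_i(t)^{p-1}.$$
Thus $H_i(n)\leq4t$ whenever $t\geq1$ and $t\,v_i(t)^{p-1}\geq2n$. By
(c), this condition holds at $t=(2n)^{1/p}$ for all $i$ with at most
one exception. By (a), it holds at $t=(2n)^{1/p}/\varepsilon$ for all
$i$. Therefore
$$\sum_iH_i(n)\leq4(2n)^{1/p}\Big(d+\frac1\varepsilon\Big)
\leq\frac{16}\varepsilon\,n^{1/p}.$$

Suppose that $p=\infty$, so that $\varepsilon=e^{-L}$. For the $i$th
tree and $k\geq1$, let $N_k=2^{\lfloor v_i(k)\rfloor}$. By (a) we may
take $B=4$. If $t$ is as in (b) and $K=\lfloor t/2\rfloor$, then
$M_{2K}\leq(t+1)2^{\varepsilon t}$. This again gives the first
inequality in (\ref{goal}). If $t\geq1$ and $v_i(t)\geq\log_2(2n)$,
then $N_{\lceil t\rceil}\geq n$, and so $H_i(n)\leq2t$. This condition
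holds at $t=\log_2(2n)$ for all $i$ with at most one exception, and at
$t=\log_2(2n)/\varepsilon$ for all $i$. As
$\log_2(2n)\leq3\log(1+n)$,
$$\sum_iH_i(n)\leq2\log_2(2n)\Big(d+\frac1\varepsilon\Big)
\leq\frac{12}\varepsilon\,\log(1+n).$$

This proves (\ref{goal}) in both cases. By Lemma \ref{tree}(2), applied
to each tuple separately and then to all of them,
$k_{\varphi_p}(\tau_i)>0$ and
$$k_{\varphi_p}(\tau_1\oplus\dots\oplus\tau_d)
\geq\frac{d\varepsilon}{16B}
\geq\frac d{64B}\max_ik_{\varphi_p}(\tau_i).$$
The stated inequality follows from (\ref{equiv}).

If (\ref{add}) held for all pairs of tuples, induction would give
$k_p^-(\bigoplus_i\tau_i)\leq d^{1/p}\max_ik_p^-(\tau_i)$. For large $d$
this contradicts what we have proved.
\end{proof}

Since $B$ does not depend on $d$, the conclusion of Theorem \ref{ds} is
unchanged, apart from the value of $c$, if the maximum over the
components in the definition of the modulus is replaced by an
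equivalent norm. This applies in particular to the rotation invariant
modulus $\tilde k_p^-$ of \cite[Remark 6.2]{v4}.

\begin{thebibliography}{99}

\bibitem{aft} M. Anoussis, V. Felouzis and I. G. Todorov,
{\it $S$-numbers of elementary operators on $C^*$-algebras},
arXiv preprint (2008); J. Operator Theory 66 (2011).

\bibitem{bcls} D. Bakry, T. Coulhon, M. Ledoux and L. Saloff-Coste,
{\it Sobolev inequalities in disguise}, Indiana Univ. Math. J. 44
(1995), 1033--1074.

\bibitem{dv} G. David and D. Voiculescu, {\it $s$-numbers of singular
integrals for the invariance of absolutely continuous spectra in
fractional dimensions}, J. Funct. Anal. 94 (1990), 14--26.

\bibitem{gl} R. A. Glickfield, {\it The quasicentral modulus associated
with a class of nonself-similar fractals}, arXiv:2503.01730.

\bibitem{gk} I. C. Gohberg and M. G. Krein, {\it Introduction to the
theory of linear nonselfadjoint operators}, Amer. Math. Soc.,
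Providence, 1969.

\bibitem{ii} K. Ikeda and M. Izumi, {\it Quasicentral modulus and
self-similar sets: a supplementary result to Voiculescu's work},
arXiv:2302.00409.

\bibitem{ko} H. K\"onig, {\it On the tensor stability of $s$-number
ideals}, Math. Ann. 269 (1984), 77--93.

\bibitem{ma} J. M. Marstrand, {\it The dimension of Cartesian product
sets}, Proc. Cambridge Philos. Soc. 50 (1954), 198--202.

\bibitem{mu} G. J. Murphy, {\it $C^*$-algebras and operator theory},
Academic Press, Boston, 1990.

\bibitem{ok} R. Okayasu, {\it Entropy of subshifts and the Macaev
norm}, J. Math. Soc. Japan 56 (2004), 177--191.

\bibitem{v1} D. Voiculescu, {\it Some results on norm-ideal
perturbations of Hilbert space operators}, J. Operator Theory 2 (1979),
3--37.

\bibitem{v2} D. Voiculescu, {\it On the existence of quasicentral
approximate units relative to normed ideals. Part I}, J. Funct. Anal.
91 (1990), 1--36.

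\bibitem{v3} D.-V. Voiculescu, {\it Commutants mod normed ideals}, in:
Advances in Noncommutative Geometry, Springer, 2019; arXiv:1810.12497.

\bibitem{v4} D.-V. Voiculescu, {\it The formula for the quasicentral
modulus in the case of spectral measures on fractals}, J. Fractal Geom.
8 (2021), 347--361; arXiv:2006.14456.

\end{thebibliography}

\end{document}
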